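\documentclass[11pt,twoside]{article}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\par\noindent\textit{Proof.} }{\hfill$\Box$\par\medskip}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vv}[1]{{\mathbf{#1}}}
\newcommand{\al}{{\boldsymbol{\alpha}}}

\begin{document}

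\title{Diophantine approximation with differences of squares and \\
the smallest gap in the spectrum of a rectangular box}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The eigenvalues of the Laplacian on a rectangle are the values of a
diagonal quadratic form at integer points, so questions about their
spacing are Diophantine questions. Berry and Tabor \cite{BT}
predicted that the eigenvalues of a generic integrable system are
spaced like a Poisson process. The predicted pair correlation was
confirmed by Sarnak \cite{Sarnak} for almost all flat
two-dimensional tori, and by Eskin, Margulis and Mozes \cite{EMM}
under a Diophantine condition. For diagonal forms in more variables
see \cite{BL}. This paper concerns the finest scale, namely the
smallest gap among the first $N$ eigenvalues. For a Poisson process
of unit intensity this gap is typically of order $1/N$, and it falls
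below a decreasing function $\psi(N)$ infinitely often exactly when
$\sum\psi(N)$ diverges. We find the law that replaces this one for
almost every rectangle, and for almost every box of any dimension.

The problem was taken up by Blomer, Bourgain, Radziwi\l\l\ and
Rudnick \cite{BBRR}. They proved that the smallest gap is
$N^{-1+o(1)}$ for almost every rectangle, and also for certain
quadratic irrational squared aspect ratios (see also \cite{Carmon}).
They discovered that the sparseness of the multiplication table
forces a departure from the Poisson model: by Ford's theorem
\cite{Ford}, for almost every rectangle the smallest gap exceeds
$(\log N)^c/N$ infinitely often, for some $c>0$. To our knowledge
the exact law has remained open. It requires a matching theorem on
the \emph{existence} of small gaps. For the analogous problem on
sequences modulo one \cite{AEM,HM} only the denominators of the
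approximating fractions are restricted, and the Duffin--Schaeffer
theorem is available. Here numerators and denominators both lie in
a set of density zero.

We follow the scheme that Beresnevich, Dodson, Kristensen and
Levesley \cite{BDKL} used for approximation with perfect squares.
The family of resonant strips is thinned out while keeping its total
measure. Pairs of strips are sorted by the determinant, or angle,
of their normals and shown to be quasi-independent on average. A
density argument then gives full measure, and mass transference
gives Hausdorff measure. For rectangles the thinning is based on
Ford's lower bound construction \cite{Ford,Ford2}. The main new step
is a sharp bound for the number of matrices of small determinant
with all four entries in the thinned-out table.

The Diophantine problem is derived in \S\ref{sec:problem} and the
results are stated in \S\ref{sec:statements}. They are proved in
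\S\S\ref{sec:first}--\ref{sec:second}, apart from one proposition
whose proof there covers rectangles only. That proposition is proved
for higher dimensions in \S\ref{sec:general}, where we also treat
the size of the gap at a given $N$.

We write $f\ll g$ if $|f|\le cg$ for a constant $c$, and $f\asymp g$
if $f\ll g\ll f$. Implied constants may depend on the dimension and
on a compact set of parameters fixed in advance. The Lebesgue measure
of $E$ is $|E|$, and $|\vv a|$ is the Euclidean norm of a vector.

\section{The spectrum of a box and a related Diophantine problem}
\label{sec:problem}

Let $k\ge2$ and $\al\in(0,\infty)^k$. The Dirichlet eigenvalues of
the box with sides $\pi/\sqrt{\alpha_i}$ are the numbers
$$
\alpha_1m_1^2+\dots+\alpha_km_k^2,\qquad m_1,\dots,m_k\ge1 .
$$
List them with multiplicity as $\lambda_1\le\lambda_2\le\cdots$ and
put
$$
\Delta_\al(N):=\min_{1\le i<N}(\lambda_{i+1}-\lambda_i).
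$$
Counting lattice points gives $\lambda_N\asymp N^{2/k}$, uniformly
for $\al$ in compact sets.

Let $M(Y):=\{uv:u,v\in\N,\ u,v\le Y\}$ be the multiplication table.
Every positive divisor of an element of $M(Y)$ belongs to $M(Y)$.
Let $\cD(Y)$ be the set of non-zero $\vv a\in\Z^k$ with
$|a_i|\in M(Y)\cup\{0\}$ for all $i$, and put
$$
\mu_\al(Y):=\min_{\vv a\in\cD(Y)}|\vv a\cdot\al| .
$$

\begin{lemma}\label{lem:gap}
For every compact $B\subset(0,\infty)^k$ there is $C\ge1$ such that
for $\al\in B$ and all large $N$
$$
\mu_\al(CN^{1/k})\le\Delta_\al(N)\le8\,\mu_\al(N^{1/k}/C).
$$
\end{lemma}

\begin{proof}
The first $N$ eigenvalues have all $m_i\ll N^{1/k}$, so the lower
bound follows from $m_i^2-m_i'^2=(m_i-m_i')(m_i+m_i')$. Conversely,
let $\vv a\in\cD(Y)$. If $|a_i|=uv$ with $v\le u\le Y$, then
$8|a_i|=(2u+v)^2-(2u-v)^2$, and if $a_i=0$ then $8a_i=1^2-1^2$.
Hence $8\,\vv a\cdot\al$ is the difference of the eigenvalues
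attached to two distinct $k$-tuples with entries in $[1,3Y]$. Both
are among the first $O(Y^k)$ eigenvalues.
\end{proof}

The problem is essentially unchanged by rational dilations. Let
$\vv r=(u_i/v_i)_{i\le k}\in\Q_{>0}^k$ and write
$\vv r\al=(r_i\alpha_i)_{i\le k}$. Put $U=\prod u_i$ and
$C_{\vv r}=\prod u_iv_i$. For $\vv a\in\cD(Y)$ the vector $\vv a'$
with entries $Ua_i/r_i$ satisfies
\begin{equation}\label{e:dilate}
\vv a'\in\cD(C_{\vv r}Y),\qquad
|\vv a'\cdot\vv r\al|\le C_{\vv r}|\vv a\cdot\al|,\qquad
\dist(\vv r\al,\vv a'^\perp)\le C_{\vv r}\dist(\al,\vv a^\perp).
\end{equation}

\section{Statement of results}
\label{sec:statements}

For $x\ge3$ put
$$
\rho(x):=\frac1{(\log x)^{\delta}(\log\log x)^{3/2}},\qquad
\delta:=1-\frac{1+\log\log2}{\log2}=0.08607\ldots
$$
Given $\psi:\N\to(0,\infty)$, let
$$
W_k(\psi):=\{\al\in(0,\infty)^k:\ \Delta_\al(N)<\psi(N)
\text{ for infinitely many }N\}.
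$$

\begin{theorem}\label{t1}
Let $k\ge2$ and let $\psi$ be non-increasing. Then $W_k(\psi)$ is
$$
\begin{cases}
\text{a null set},&\text{if }\ \sum_{N\ge3}N^{1-2/k}\rho(N)^k\psi(N)<\infty,\\[2ex]
\text{of full measure},&\text{if }\ \sum_{N\ge3}N^{1-2/k}\rho(N)^k\psi(N)=\infty.
\end{cases}
$$
\end{theorem}

The Poisson model predicts the same criterion without the factor
$\rho(N)^k$. Since the criterion is unchanged when $\psi$ is
multiplied by a constant, we may normalise $\alpha_k=1$. Thus for
almost every $\alpha$ the smallest gap in the spectrum
$\{\alpha m^2+n^2\}$ is less than $\psi(N)$ infinitely often if and
only if
$$
\sum_{N\ge3}\frac{\psi(N)}{(\log N)^{2\delta}(\log\log N)^3}=\infty .
$$

\begin{theorem}\label{t2}
Let $k\ge2$, let $\psi$ be non-increasing and let $0<\sigma<1$. Then
the Hausdorff measure of $W_k(\psi)$ satisfies
$$
\cH^{k-1+\sigma}(W_k(\psi))=
\begin{cases}
0,&\sum_{N\ge3}N^{1-2\sigma/k}\rho(N)^k\psi(N)^\sigma<\infty,\\[2ex]
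\infty,&\sum_{N\ge3}N^{1-2\sigma/k}\rho(N)^k\psi(N)^\sigma=\infty.
\end{cases}
$$
\end{theorem}

At a given $N$, the gap is to be compared with
$$
G(N):=N^{2/k-2}(\log N)^{k\delta}(\log\log N)^{3k/2}.
$$

\begin{theorem}\label{t3}
Let $B\subset(0,\infty)^k$ be a compact box with non-empty interior,
and let $N$ be large.
\begin{enumerate}
\item[(i)] For $k\ge2$ and $K\ge1$ we have
$|\{\al\in B:\Delta_\al(N)<G(N)/K\}|\ll1/K$.
\item[(ii)] For $k\ge3$ and $1\le K\le(\log N)^4$ we have
$|\{\al\in B:\Delta_\al(N)>KG(N)\}|\ll1/K$.
\item[(iii)] For $k=2$ there is $K=K(B)$ such that
$|\{\al\in B:\Delta_\al(N)\le KG(N)\}|\gg1$.
\end{enumerate}
\end{theorem}

So $G(N)$ is the typical order of the gap when $k\ge3$. When $k=2$
it is the order for a positive proportion of rectangles. We do not
prove that this proportion tends to $1$ as $K\to\infty$.

The Poisson model gives a gap of typical order $N^{2/k-2}$. The
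comparison with this quantity changes between dimensions $11$ and
$12$.

\begin{corollary}\label{cor1}
For almost every $\al\in(0,\infty)^k$,
$$
\liminf_{N\to\infty}\frac{\log\big(N^{2-2/k}\Delta_\al(N)\big)}{\log\log N}=k\delta-1 .
$$
In particular, for almost every $\al$ the quantity
$N^{2-2/k}\Delta_\al(N)$ has lower limit $0$ if $k\le11$ and tends
to infinity if $k\ge12$.
\end{corollary}

\begin{corollary}\label{cor2}
If $v>2-2/k$, then $W_k(N\mapsto N^{-v})$ has Hausdorff dimension
$k-1+2k/(kv+2)$. Its Hausdorff measure in that dimension is infinite
if $k\le11$ and zero if $k\ge12$.
\end{corollary}

\section{Proof of Theorem~\ref{t1}}
\label{sec:first}

From now on $Y$ is large, $X=Y^2$ and $\rho=\rho(X)$. Note that
$\rho(x^c)\asymp\rho(x)$ for fixed $c>0$. Put $N_j=2^{kj}$. As
$\psi$ is monotonic, for $0<\sigma\le1$ and any fixed $m\ge0$ the
two series
\begin{equation}\label{e:condense}
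\sum_NN^{1-2\sigma/k}\rho(N)^k\psi(N)^\sigma
\qquad\text{and}\qquad
\sum_j4^{j(k-\sigma)}\rho(4^j)^k\psi(N_{j+m})^\sigma
\end{equation}
converge or diverge together.

\subsection{The case of convergence}
\label{sec:conv}

Let $H(x,y)$ be the number of positive integers up to $x$ with a
divisor in $(y,2y]$. Ford \cite[Theorems 1 and 2]{Ford} proved that
for $y_0\le y\le\sqrt x$
\begin{align}
H(x,y)&\asymp x\rho(y),\label{e:ford1}\\
H(x,y)-H(x-L,y)&\asymp L\rho(y)\qquad
\big(x(\log2y)^{-10}\le L\le x\big).\label{e:ford2}
\end{align}

\begin{lemma}\label{lem:upper}
For $Z\ge1$ and $g\in\N$,
$$
\#\{a\in M(Y):a\le Z\}\ll\rho X^{1/4}Z^{3/4},\qquad
\#\{a\in M(Y):g\mid a\}\ll\rho Xg^{-3/4}.
$$
\end{lemma}

\begin{proof}
The second bound follows from the first, because $a/g\in M(Y)$. For
the first it suffices to count $a\in(Z/2,Z]$ with $Z\le X$. If
$Z<X^{3/4}$, the trivial bound $Z$ is enough. Otherwise write $a=uv$
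with $u\le v\le Y$, so that $Z/(2Y)<u\le\sqrt Z$. This range is
covered by $O(\log(2X/Z))$ intervals $(y,2y]$ with
$X^{1/4}/4\le y\le\sqrt Z$. By (\ref{e:ford1}) the count is
$\ll\rho Z\log(2X/Z)\ll\rho X^{1/4}Z^{3/4}$.
\end{proof}

Hence $\cD(Y)$ contains $O((\rho X^{1/4}Z^{3/4})^k)$ vectors of norm
at most $Z$. Since $3k/4>1$, summing over dyadic $Z\ll X$ gives
\begin{equation}\label{e:sum}
\sum_{\vv a\in\cD(Y)}|\vv a|^{-\sigma}\ll X^{k-\sigma}\rho^k
\qquad(0<\sigma\le1).
\end{equation}
Fix a compact set $B$. The strip $|\vv a\cdot\al|<\eta$ meets $B$ in
a set of measure $O(\eta/|\vv a|)$, and therefore
\begin{equation}\label{e:first}
|\{\al\in B:\mu_\al(Y)<\eta\}|\ll\eta X^{k-1}\rho^k .
\end{equation}
If $\Delta_\al(N)<\psi(N)$ and $N_j\le N<N_{j+1}$, then
Lemma~\ref{lem:gap} gives
\begin{equation}\label{e:cover}
\mu_\al(2^{j+1}C)<\psi(N_j).
\end{equation}
By (\ref{e:first}) and (\ref{e:condense}), the sets defined by
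(\ref{e:cover}) have summable measures in $B$. The Borel--Cantelli
lemma shows that $W_k(\psi)\cap B$ is null.

\subsection{The case of divergence: auxiliary lemmas}

The divergence case rests on the following covering statement. Put
$R(Y):=Y^{-2k}\rho(Y)^{-k}$.

\begin{proposition}\label{prop:cover}
There are a compact box $\Omega\subset(0,\infty)^k$ and constants
$K_0,c_0>0$ such that, for all large $Y$, the set of $\al\in\Omega$
satisfying
$$
|\vv a\cdot\al|<K_0R(Y)\,|a_1|\qquad\text{for some }\vv a\in\cD(Y)
$$
has measure at least $c_0$.
\end{proposition}

It is proved for $k=2$ in \S\ref{sec:estimates} and for $k\ge3$ in
\S\ref{sec:general}. We need four lemmas. The first two are
standard; see \cite[Lemma 2.3]{Harman} and
\cite[Theorem 18.11]{Kouk}.

\begin{lemma}\label{lem:BC}
Let $E_1,E_2,\dots$ be measurable subsets of a set of finite measure.
Then $|E_1\cup\dots\cup E_n|\ge q_n$, where
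$q_n=(\sum_{j\le n}|E_j|)^2/\sum_{i,j\le n}|E_i\cap E_j|$. If
$\sum|E_j|=\infty$, then $|\limsup E_j|\ge\limsup q_n$.
\end{lemma}

\begin{lemma}\label{lem:sieve}
Let $\cP$ be a set of primes not exceeding $w$, and let
$0\le\kappa(\ell)\le\min(3/\ell,7/9)$ for $\ell\in\cP$. Suppose that
a finite family of integers has $Z\prod_{\ell\mid d}\kappa(\ell)+e_d$
members divisible by $d$, for every squarefree $d$ composed of primes
in $\cP$. Then the number of members with no prime factor in $\cP$ is
$$
\ll Z\prod_{\ell\in\cP}(1-\kappa(\ell))+\sum_{d\le w}|e_d| ,
$$
the sum being over those same $d$.
\end{lemma}

The third is a familiar consequence of Weil's bound.

\begin{lemma}\label{lem:weil}
Let $\gcd(cd,q)=1$, and let $P_1,P_2$ be arithmetic progressions of
integers with difference $d$ and at most $T$ terms. Then
$$
\#\{(x,y)\in P_1\times P_2:xy\equiv c\bmod q\}
=\frac{\varphi(q)}{q^2}\,\#P_1\,\#P_2+O_\ve\big(q^{1/2+\ve}(1+T/q)\big).
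$$
\end{lemma}

\begin{proof}
Put $\hat P_i(u)=\sum_{x\in P_i}e^{-2\pi iux/q}$. The count equals
$$
q^{-2}\sum_{u,v\bmod q}\hat P_1(u)\hat P_2(v)\,\mathrm{Kl}(u,cv;q),
$$
where the Kloosterman sum satisfies
$|\mathrm{Kl}(u,cv;q)|\le\tau(q)\gcd(u,v,q)^{1/2}q^{1/2}$
\cite[Corollary 11.12]{IK}. The term $u=v=0$ is the main term. We
have $|\hat P_i(0)|\le T$, and $|\hat P_i(u)|\le\|du/q\|^{-1}$ for
$u\not\equiv0$, where $\|\cdot\|$ is the distance to the nearest
integer. Hence
$\sum_{u\not\equiv0}\gcd(u,q)^{1/2}|\hat P_i(u)|\ll_\ve q^{1+\ve}$,
and the other terms give the stated error.
\end{proof}

The last lemma concerns a random walk. Let $\nu_1,\nu_2,\dots$ be
independent Poisson variables of mean $1$, and put
$S_j=\nu_1+\dots+\nu_j-j$.

\begin{lemma}\label{lem:walk}
There is an absolute constant $C_0$ with the following property. For
$J\ge1$ let $\cB$ be the set of $\nu=(\nu_1,\dots,\nu_J)$ such that
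$$
S_j\le0\ \ (j\le J),\qquad S_J=0,\qquad
\sum_{j\le J}2^{S_j}\le C_0,\qquad\sum_{j\le J}\nu_j2^j\le C_02^J .
$$
Then $\PP(\cB)\asymp J^{-3/2}$.
\end{lemma}

\begin{proof}
The steps of the walk are at least $-1$. By the hitting time theorem
\cite{HK}, the walk first reaches $-x<0$ at time $n$ with probability
$\frac xn\PP(S_n=-x)$. By Stirling's formula,
$\PP(S_n=y)\ll n^{-1/2}$ for all $y$, and
$\PP(S_n=-x)\asymp n^{-1/2}$ for $0\le x\le\sqrt n$. For $x,n\ge0$
put
$$
u_n(x)=\PP\Big(\max_{i\le n}S_i\le0,\ S_n=-x\Big),\qquad
v_n(x)=\PP\Big(\max_{i\le n}S_i\le x,\ S_n=x\Big).
$$

Reversing the order of the steps shows that $u_n(x)$ is the
probability of staying $\ge-x$ and ending at $-x$. One further step
of $-1$ makes this a first passage to $-x-1$. Hence
$$
u_n(x)=e\,\frac{x+1}{n+1}\,\PP(S_{n+1}=-x-1)\ll\frac{x+1}{(n+1)^{3/2}},
\qquad u_J(0)\asymp J^{-3/2}.
$$
Similarly, $v_n(x)$ is the probability of staying $\ge0$ and ending
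at $x$. Continue such a path by a first descent of $x+1$ units that
takes exactly $(x+1)^2$ steps. This continuation has probability
$\gg(x+1)^{-2}$, and the result is a first passage to $-1$ at time
$n+(x+1)^2$. Hence $v_n(x)\ll(x+1)^2(n+1)^{-3/2}$.

Let $\cE$ be the event given by the first two conditions of the
lemma, so that $\PP(\cE)=u_J(0)$. Splitting the walk at time $j$
gives
$$
\EE\Big[1_\cE\sum_{j\le J}2^{S_j}\Big]
=\sum_{j\le J}\sum_{x\ge0}2^{-x}u_j(x)v_{J-j}(x)
\ll\sum_{j\le J}\frac1{j^{3/2}(J-j+1)^{3/2}}\ll J^{-3/2}.
$$
For a Poisson variable of mean $1$, $\EE[\nu_j1_\cE]$ is the
probability that $\cE$ holds after $\nu_j$ is increased by $1$. This
is at most $u_J(1)\ll J^{-3/2}$. By Markov's inequality,
$\PP(\cB)\ge\frac12\PP(\cE)$ when $C_0$ is large enough.
\end{proof}

\subsection{Estimates for the strips and their pairwise
intersections when $k=2$}
\label{sec:estimates}

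\subsubsection{Thinning out the multiplication table}

We select a positive proportion of the table that a sieve can
recognise, up to a constant factor, from small prime factors alone.
The construction follows Ford's proof of the lower bound in
(\ref{e:ford1}) \cite{Ford,Ford2}. We give it in full because we need
the structure of the set as well as its size.

\begin{lemma}\label{lem:thin}
For large $Y$ there are sets of integers $\cS\subset[1,X^{1/100}]$
and $\cA\subset M(4Y)\cap(X/2,X]$ such that
\begin{enumerate}
\item[(a)] $\sum_{s\in\cS}1/s\ll\rho\log X$, and $s/\varphi(s)\ll1$
for $s\in\cS$;
\item[(b)] every $a\in\cA$ is of the form $st$, where $s\in\cS$ and
$t$ has no prime factor $\le X^{1/4}$;
\item[(c)] $\#\cA\gg\rho X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $y_j=\exp(2^{j+j_0})$, and let $\cP_j$ be the set of primes in
$(y_{j-1},y_j]$. By Mertens' theorem we may fix the absolute constant
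$j_0$ so that
\begin{equation}\label{e:mertens}
\Big|\sum_{p\in\cP_j}\frac1p-\log2\Big|+\frac j{y_{j-1}}\le2^{-j-2}
\qquad(j\ge1).
\end{equation}
Let $J$ be the largest integer with
$C_02^{J+j_0}\le\frac1{100}\log X$, so that $2^J\asymp\log X$. For
$\nu\in\cB$ let $\cS(\nu)$ be the set of squarefree integers with
exactly $\nu_j$ prime factors in $\cP_j$ for each $j\le J$, and no
others. Put $\cS=\bigcup_{\nu\in\cB}\cS(\nu)$.

Each $s\in\cS$ has $J$ prime factors, and the last condition defining
$\cB$ gives $s\le X^{1/100}$. The first condition gives $\nu_j\le j$.
Hence $\sum_{p\mid s}1/p\ll1$, and so $s/\varphi(s)\ll1$. Choosing
the prime factors one at a time and using (\ref{e:mertens}), we find
that
\begin{equation}\label{e:mass}
\sum_{s\in\cS(\nu)}\frac1s\asymp\frac{(\log2)^J}{\nu_1!\cdots\nu_J!}.
\end{equation}
Since $e\log2=2^{1-\delta}$, Lemma~\ref{lem:walk} gives
\begin{equation}\label{e:total}
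\sum_{s\in\cS}\frac1s\asymp(e\log2)^J\,\PP(\cB)\asymp
2^{(1-\delta)J}J^{-3/2}\asymp\rho\log X .
\end{equation}
This proves (a).

Let $V(s)$ be the number of $i\ge0$ such that $s$ has a divisor in
$[2^i,2^{i+1})$. Let $Q(s)$ be the number of ordered pairs of
divisors of $s$ with ratio in $(1/2,2)$. By the Cauchy--Schwarz
inequality, $V(s)Q(s)\ge4^J$.

To bound $Q(s)$ on average, write $s\in\cS(\nu)$ as $p_1\cdots p_J$,
with the primes from $\cP_1$ first, then those from $\cP_2$, and so
on. There are $\nu_1!\cdots\nu_J!$ ways of doing this. Divisors of
$s$ correspond to subsets of $\{1,\dots,J\}$, and there are $2^J$
pairs of equal subsets. For a pair of different subsets, let $i$ be
the largest element of their symmetric difference, and suppose that
$p_i\in\cP_j$. At most $2^J2^{\nu_1+\dots+\nu_j}=2^{J+j+S_j}$ pairs
lead to a given $j$. Once the other primes are fixed, the condition
on the ratio confines $p_i$ to an interval $(z,4z)$. The sum of
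$1/p_i$ over the primes of $\cP_j$ in such an interval is
$O(2^{-j})$. Therefore
$$
\sum_{s\in\cS(\nu)}\frac{Q(s)}s\ll
2^J\Big(1+\sum_{j\le J}2^{S_j}\Big)\frac{(\log2)^J}{\nu_1!\cdots\nu_J!}
\ll2^J\sum_{s\in\cS(\nu)}\frac1s ,
$$
by the third condition defining $\cB$ and (\ref{e:mass}). A second
use of the Cauchy--Schwarz inequality and (\ref{e:total}) give
\begin{equation}\label{e:V}
\sum_{s\in\cS}\frac{V(s)}s\ge
4^J\Big(\sum_{s\in\cS}\frac1s\Big)^2\Big/\sum_{s\in\cS}\frac{Q(s)}s
\gg\rho(\log X)^2 .
\end{equation}

Let $\cA$ consist of the integers $a=spq\in(X/2,X]$, where $s\in\cS$,
the numbers $p$ and $q$ are prime, and $Y<2^ip\le2Y$ for some $i$
such that $s$ has a divisor $d\in[2^i,2^{i+1})$. Then $Y<dp<4Y$ and
$a/(dp)<Y$, so $a\in M(4Y)$. Both $p$ and $q$ exceed $X^{0.49}/4$,
which proves (b). It also shows that $a$ determines $s$, and
determines $p$ and $q$ up to order. For given $s$, the $V(s)$ ranges
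for $p$ are disjoint, and $\sum1/p\gg1/\log X$ in each of them. For
given $s$ and $p$ there are $\gg X/(sp\log X)$ choices of $q$. Hence
(c) follows from (\ref{e:V}).
\end{proof}

\subsubsection{Pairs with a small determinant}

\begin{lemma}\label{lem:det}
For $1\le T\le X^{1/5}$,
$$
\#\{(a,b,a',b')\in\cA^4:\ 0<|ab'-a'b|\le T\}\ll TX^2\rho^4 .
$$
\end{lemma}

\begin{proof}
Write $a=s_1t_1$, $b=s_2t_2$, $a'=s_3t_3$ and $b'=s_4t_4$ as in
Lemma~\ref{lem:thin}(b). Fix $s_1,\dots,s_4$ and put
$$
g=\gcd(s_1s_4,s_2s_3),\qquad m=s_1s_4/g,\qquad n=s_2s_3/g,\qquad
T_i=X/s_i .
$$
Then $T_i/2<t_i\le T_i$ and
\begin{equation}\label{e:deteq}
mt_1t_4-nt_2t_3=h,\qquad0<|h|\le T/g .
\end{equation}
Fix $h$ and $t_1$ as well, and put $q=mt_1$, so that
$X^{0.99}/2\le q\le X^{1.02}$. A prime dividing both $h$ and $m$
would divide $t_2t_3$, which has no prime factor so small. We may
therefore assume that $\gcd(h,m)=1$. As $t_1$ has no prime factor
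$\le X^{1/4}$, it follows that $\gcd(hn,q)=1$.

Consider the family of integers $xy(nxy+h)$, indexed by the pairs
with
$$
1\le x\le T_2,\qquad1\le y\le T_3,\qquad nxy\equiv-h\bmod q .
$$
Let $\cP$ be the set of primes $\ell\le X^{1/100}$ that do not divide
$2hmn$. A solution of (\ref{e:deteq}) is determined by
$(x,y)=(t_2,t_3)$. The corresponding member of the family is
$mt_1t_2t_3t_4$, which has no prime factor in $\cP$.

For $\ell\in\cP$, the congruence $xy(nxy+h)\equiv0\bmod\ell$ has
$(2\ell-1)+(\ell-1)=3\ell-2$ solutions. Let $d\le X^{1/100}$ be
squarefree and composed of primes in $\cP$. Then $\gcd(d,q)=1$. By
Lemma~\ref{lem:weil}, each class of $(x,y)$ modulo $d$ contains
$$
\frac{\varphi(q)}{q^2}\,\frac{T_2T_3}{d^2}+O(X^{0.53})
$$
of our pairs. Hence Lemma~\ref{lem:sieve} applies with
$$
Z=\varphi(q)q^{-2}T_2T_3,\qquad
1-\kappa(\ell)=\Big(1-\frac1\ell\Big)\Big(1-\frac2\ell\Big),\qquad
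e_d\ll d^2X^{0.53}.
$$
The remainders total $O(X^{0.56})$, whereas $T_2T_3/q\ge X^{0.96}$.
By Lemma~\ref{lem:thin}(a), $mn/\varphi(mn)\ll1$. So the number of
solutions of (\ref{e:deteq}) with the given $h$ and $t_1$ is
$$
\ll\frac{T_2T_3}{mt_1(\log X)^3}\Big(\frac{|h|}{\varphi(|h|)}\Big)^3 .
$$

Lemma~\ref{lem:sieve} also shows that the sum of $1/t_1$ over the
possible $t_1\in(T_1/2,T_1]$ is $O(1/\log X)$. The sum of
$(|h|/\varphi(|h|))^3$ over $0<|h|\le T/g$ is $O(T/g)$. The
contribution of $s_1,\dots,s_4$ is therefore
$$
\ll\frac{T\,T_2T_3}{gm(\log X)^4}
=\frac{TX^2}{s_1s_2s_3s_4(\log X)^4}.
$$
Summing over the $s_i$ with Lemma~\ref{lem:thin}(a) completes the
proof.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:cover} for $k=2$}

By Lemma~\ref{lem:upper}, the number of $(a,b)\in\cA^2$ with
$\gcd(a,b)>g_0$ is
$$
\ll\rho^2X^2\sum_{g>g_0}g^{-3/2}.
$$
In view of Lemma~\ref{lem:thin}(c), we can fix an absolute constant
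$g_0$ such that
$$
\cV:=\{(a,b)\in\cA^2:\gcd(a,b)\le g_0\}
$$
has $\#\cV\asymp\rho^2X^2$. Put $r=(\rho X)^{-2}$, and for
$(a,b)\in\cV$ let $I_{a,b}=(b/a-r,\,b/a+r)$. Then
$\sum|I_{a,b}|\asymp1$.

If $I_{a,b}$ meets $I_{a',b'}$, then
$|ab'-a'b|\le2rX^2=2\rho^{-2}$. Each element of $\cV$ is collinear
with at most $g_0$ elements of $\cV$. For the non-collinear pairs we
use Lemma~\ref{lem:det} with $T=2\rho^{-2}$. This gives
$$
\sum_{(a,b),(a',b')\in\cV}|I_{a,b}\cap I_{a',b'}|
\ll r\big(\rho^2X^2+\rho^{-2}X^2\rho^4\big)\ll1 .
$$
By Lemma~\ref{lem:BC}, the union of the $I_{a,b}$ has measure $\gg1$.

If $\alpha_2\in[1,2]$ and $\alpha_1/\alpha_2\in I_{a,b}$, then $\al$
lies in $\Omega=[\frac14,5]\times[1,2]$ and
$|a\alpha_1-b\alpha_2|<2ra$. Here $(a,-b)\in\cD(4Y)$ and
$r\asymp R(4Y)$. Replacing $Y$ by $Y/4$ gives the proposition.

\subsection{Completion of the proof of Theorem~\ref{t1}}

Let $k\ge2$. For a sequence $r=(r_j)$ of positive numbers, let
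$\Lambda(r)$ be the set of $\al\in(0,\infty)^k$ such that, for
infinitely many $j$,
$$
\dist(\al,\vv a^\perp)<r_j\qquad\text{for some }\vv a\in\cD(2^j).
$$

\begin{proposition}\label{prop:full}
If $\sum_jr_j/R(2^j)=\infty$, then $\Lambda(r)$ has full measure in
$(0,\infty)^k$.
\end{proposition}

\begin{proof}
We first show that $|\Lambda(r)\cap\Omega|\ge c_1$ for a constant
$c_1>0$ independent of $r$. This is the usual argument for
ubiquitous systems \cite{BDV}, carried out on fibres. Consider only
large $j$, and put $R_j=K_0R(2^j)$. Replacing $r_j$ by
$\min(r_j,R_j)$, we may assume that $\ve_j:=r_j/R_j\le1$. The series
$\sum\ve_j$ still diverges.

Write $\Omega=I\times\Omega'$ with $I$ an interval. For
$\al'\in\Omega'$ consider the finitely many $x$ with
$\dist(x,I)<R_j$ such that $(x,\al')\in\vv a^\perp$ for some
$\vv a\in\cD(2^j)$ with $a_1\ne0$. From each cell $[lR_j,(l+1)R_j)$,
$l\in\Z$, that contains such a point, select the least one. Let
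$n_j(\al')\ll1/R_j$ be the number of points selected. Let $E_j$ be
the set of $(x',\al')$ with $x'$ at distance less than $r_j$ from a
selected point. Then $\limsup E_j\subset\Lambda(r)\cap\Omega$.

The fibre over $\al'$ of the set in Proposition~\ref{prop:cover} lies
in the selected cells and their neighbours. Hence
$3R_j\int_{\Omega'}n_j\ge c_0$. Any $x'$ is within $r_j$ of at most
three selected points, so $|E_j|\gg\ve_j$. For $i\le j$, an interval
of length $2r_i$ meets $O(r_i/R_j+1)$ of the intervals that make up a
fibre of $E_j$. Therefore
$$
|E_i\cap E_j|\ll\frac1{R_i}\Big(\frac{r_i}{R_j}+1\Big)r_j
=\ve_i\ve_j+\ve_j\frac{R_j}{R_i}\ll\ve_i\ve_j+2^{i-j}\ve_j .
$$
Lemma~\ref{lem:BC} now gives $|\Lambda(r)\cap\Omega|\ge c_1$.

For $m\ge0$ put $r^{(m)}_j=2^{-m}r_{j+m}$. Each sequence $r^{(m)}$
satisfies the hypothesis of the proposition. The sets
$\Lambda(r^{(m)})$ decrease with $m$, because
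$\cD(2^j)\subset\cD(2^{j+1})$. Their intersection
$\Lambda_\infty\subset\Lambda(r)$ therefore has measure at least
$c_1$. By (\ref{e:dilate}), dilation by $\vv r\in\Q_{>0}^k$ maps
$\Lambda(r^{(m+t)})$ into $\Lambda(r^{(m)})$ whenever
$2^t\ge C_{\vv r}$. So $\Lambda_\infty$ is invariant under all
rational dilations. In logarithmic coordinates it is a set of
positive measure invariant under a dense group of translations. By
the Lebesgue density theorem it has full measure.
\end{proof}

Now fix a compact set $B$, take $C$ from Lemma~\ref{lem:gap}, and
choose $m$ with $2^m\ge C$. Put
\begin{equation}\label{e:rj}
r_j=\frac{\psi(N_{j+m})}{8\sqrt k\,4^j}.
\end{equation}
Vectors in $\cD(2^j)$ have norm at most $\sqrt k\,4^j$. Hence
$\dist(\al,\vv a^\perp)<r_j$ with $\vv a\in\cD(2^j)$ implies
$8\mu_\al(2^j)<\psi(N_{j+m})$. By Lemma~\ref{lem:gap},
\begin{equation}\label{e:incl}
\Lambda(r)\cap B\subset W_k(\psi).
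\end{equation}
If the series in Theorem~\ref{t1} diverges, then so does
$\sum r_j/R(2^j)$, by (\ref{e:condense}). Proposition~\ref{prop:full}
shows that almost every point of $B$ lies in $W_k(\psi)$. Since $B$
is arbitrary, the theorem follows.

\section{Proof of Theorem~\ref{t2}}
\label{sec:second}

\subsection{The case of convergence}

Fix a compact set $B$ and put $\eta_j=\psi(N_j)$, which tends to
zero. Every point of $W_k(\psi)\cap B$ satisfies (\ref{e:cover}) for
infinitely many $j$. The part of the strip $|\vv a\cdot\al|<\eta_j$
lying in $B$ is covered by $O((\eta_j/|\vv a|)^{1-k})$ balls of
radius $\eta_j/|\vv a|$. By (\ref{e:sum}), the sum of the
$(k-1+\sigma)$-th powers of these radii, over all
$\vv a\in\cD(2^{j+1}C)$, is
$$
\ll\eta_j^\sigma\,4^{j(k-\sigma)}\rho(4^j)^k .
$$
By (\ref{e:condense}) this is the general term of a convergent
series. Hence $\cH^{k-1+\sigma}(W_k(\psi)\cap B)=0$.

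\subsection{The case of divergence}

We use the mass transference principle for linear forms. It is due
to Beresnevich and Velani \cite{BV}, and we quote a special case of
the version of Allen and Beresnevich \cite[Theorem 1]{AB}.

\begin{lemma}\label{lem:MTP}
Let $(\Pi_n)$ be a sequence of hyperplanes in $\R^k$, let
$0<\Upsilon_n\to0$, and let $0<\sigma<1$. Suppose that almost every
point $\al$ of a ball $B$ satisfies
$\dist(\al,\Pi_n)<\Upsilon_n^\sigma$ for infinitely many $n$. Then
the set of $\al\in B$ with $\dist(\al,\Pi_n)<\Upsilon_n$ for
infinitely many $n$ has infinite $\cH^{k-1+\sigma}$-measure.
\end{lemma}

Take a closed ball $B\subset(0,\infty)^k$ and define $r_j$ by
(\ref{e:rj}). By (\ref{e:condense}), the series
$\sum r_j^\sigma/R(2^j)$ diverges. Proposition~\ref{prop:full} shows
that $\Lambda((r_j^\sigma))$ has full measure. Apply
Lemma~\ref{lem:MTP} to the hyperplanes $\vv a^\perp$, indexed by the
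pairs $(j,\vv a)$ with $\vv a\in\cD(2^j)$, and with $\Upsilon=r_j$.
We obtain $\cH^{k-1+\sigma}(\Lambda(r)\cap B)=\infty$, and
(\ref{e:incl}) completes the proof.

\subsection{Proof of Corollary~\ref{cor1}}

Apply Theorem~\ref{t1} to a non-increasing function equal to
$N^{2/k-2}(\log N)^t$ for large $N$, where $t$ is rational. The
series diverges if $t>k\delta-1$ and converges if $t<k\delta-1$. This
gives the lower limit. The last assertion follows from
$11\delta<1<12\delta$.

\subsection{Proof of Corollary~\ref{cor2}}

For $\psi(N)=N^{-v}$, the series in Theorem~\ref{t2} converges if
$\sigma>2k/(kv+2)$ and diverges if $\sigma<2k/(kv+2)$. At the
critical value it is $\sum\rho(N)^k/N$, which diverges exactly when
$k\le11$.

\section{The general case $k\ge3$ and the proof of Theorem~\ref{t3}}
\label{sec:general}

For $k\ge3$ nearly parallel pairs of strips are rare, and the
dichotomy of \cite{BDKL} between big and small angles replaces the
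sieve. Let $\cF$ be the set of integers in $(X/2,X]$ with a divisor
in $(Y/2,Y]$, so that $\cF\subset M(2Y)$. Put
$\theta_0=(\log X)^{-5}$. By (\ref{e:ford2}),
\begin{equation}\label{e:short}
\#(\cF\cap I)\asymp\rho|I|\qquad\text{for intervals }
I\subset(X/2,X]\text{ with }|I|\gg\theta_0X .
\end{equation}
For $\vv a\in\cF^k$ put
$L_{\vv a}(\al)=a_1\alpha_1-a_2\alpha_2-\dots-a_k\alpha_k$. Let
$\Omega$ be the closed cube of side $1/50$ centred at
$(k-1,1,\dots,1)$.

\begin{proposition}\label{prop:var}
Let $k\ge3$, $1\le K\le(\log X)^4$ and $\eta=KX^{1-k}\rho^{-k}$. The
set of $\al\in\Omega$ with $|L_{\vv a}(\al)|\ge\eta$ for all
$\vv a\in\cF^k$ has measure $O(1/K)$.
\end{proposition}

Since $a_1>X/2$, taking $K$ to be a large constant and replacing $Y$
by $Y/2$ gives Proposition~\ref{prop:cover} for $k\ge3$. So
Proposition~\ref{prop:var} completes the proofs of Theorems~\ref{t1}
and~\ref{t2}.

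\subsection{Proof of Proposition~\ref{prop:var}}

Put $L=\theta_0X$ and
$$
\Phi=1_{(-\eta,\eta)}-\frac\eta L\,1_{(-L,L)},\qquad
F(\al)=\sum_{\vv a\in\cF^k}\Phi(L_{\vv a}(\al)).
$$
Then $\int\Phi=0$, $\int|\Phi|\le4\eta$ and $|\Phi|\le1$.

Let $\al\in\Omega$ and $a_2,\dots,a_k\in\cF\cap(0.6X,0.8X]$. The
inequality $|L_{\vv a}(\al)|<L$ says that $a_1$ lies in a certain
interval of length $\asymp L$ contained in $(X/2,X]$. By
(\ref{e:short}), there are therefore $\gg\rho L(\rho X)^{k-1}$
vectors $\vv a\in\cF^k$ with $|L_{\vv a}(\al)|<L$. Hence on the set
in the proposition we have $-F(\al)\gg\eta\rho^kX^{k-1}=K$.

Fix a compactly supported Lipschitz function $w\ge1_\Omega$. By
Chebyshev's inequality it suffices to prove that
\begin{equation}\label{e:var}
\int wF^2=\sum_{\vv a,\vv a'\in\cF^k}J(\vv a,\vv a')\ll K,\qquad
J(\vv a,\vv a'):=\int w\,\Phi(L_{\vv a})\,\Phi(L_{\vv a'}).
\end{equation}

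\subsubsection{Parallel strips}

We always have $J(\vv a,\vv a')\ll\eta/X$. If the entries of $\vv a$
have greatest common divisor $g$, then at most $2g$ vectors of
$\cF^k$ are collinear with $\vv a$. By Lemma~\ref{lem:upper}, the
number of collinear pairs is
$$
\ll\sum_{g\ge1}g\,(\rho Xg^{-3/4})^k\ll(\rho X)^k ,
$$
because $3k/4>2$. These pairs contribute $O(K)$ to (\ref{e:var}).

\subsubsection{The intersection of two non-parallel strips}

Let $\gamma\in(0,\pi/2)$ be the angle between $\vv a$ and $\vv a'$.
In suitable orthonormal coordinates,
$$
L_{\vv a'}=|\vv a'|\,y_1,\qquad
L_{\vv a}=|\vv a|\,(y_1\cos\gamma+y_2\sin\gamma).
$$
Integrate first over $y_2$. On the support of $\Phi(L_{\vv a})$ this
variable moves by $O(L/(X\sin\gamma))$. Since $\int\Phi=0$ and $w$ is
Lipschitz, the inner integral is
$$
\ll\frac{\eta}{X\sin\gamma}\min\Big(1,\frac{\theta_0}{\sin\gamma}\Big).
$$
Integrating over the other variables gives
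\begin{equation}\label{e:J}
J(\vv a,\vv a')\ll\frac{\eta^2}{X^2\theta}
\min\Big(1,\frac{\theta_0}\theta\Big)
\qquad\text{when }\ \theta/2<\sin\gamma\le\theta .
\end{equation}
For such a pair, the minors $h_i=a_1a_i'-a_ia_1'$ with $2\le i\le k$
are not all zero, and $|h_i|\le T:=kX^2\theta$. We let $\theta\le1$
run over the negative powers of $2$ together with $1$.

\subsubsection{The case of a big angle}

Let $\theta>\theta_0$. Given $\vv a$ and $a_1'$, each of
$a_2',\dots,a_k'$ lies in an interval of length $O(X\theta)$. By
(\ref{e:short}) there are $O((\rho X)^{2k}\theta^{k-1})$ pairs. By
(\ref{e:J}), their total contribution is
$$
\ll K^2\theta_0\sum_{\theta_0<\theta\le1}\theta^{k-3}
\ll K^2(\log X)^{-4}\le K .
$$

\subsubsection{The case of a small angle}

Let $\theta\le\theta_0$. Here we count all integer vectors with
entries in $(X/2,X]$. Fix $a_1$ and $a_1'$, with greatest common
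divisor $g$. Every $h_i$ is a multiple of $g$ and one of them is
non-zero, so $g\le T$. There are $O(T/g)$ values of each $h_i$, and
each value arises from $O(g)$ pairs $(a_i,a_i')$. The number of pairs
$\vv a,\vv a'$ is thus $\ll X^2T^{k-1}\ll X^{2k}\theta^{k-1}$. By
(\ref{e:J}), their total contribution is
$$
\ll\eta^2X^{2k-2}\sum_{\theta\le\theta_0}\theta^{k-2}
\ll K^2\rho^{-2k}\theta_0^{k-2}\ll K^2(\log X)^{-4}\le K .
$$
We have used $\rho^{-2k}\ll(\log X)^{k/5}$ and $5(k-2)-k/5\ge4$. This
proves (\ref{e:var}) and the proposition.

\subsection{Proof of Theorem~\ref{t3}}

If $Y\asymp N^{1/k}$, then $X^{1-k}\rho^{-k}\asymp G(N)$. So part (i)
follows from Lemma~\ref{lem:gap} and (\ref{e:first}).

For (ii), cover $B$ by finitely many rational dilates $\vv r\Omega$,
and take $Y=cN^{1/k}$ with $c$ small in terms of $B$. Suppose that
$\al\in\Omega$ lies outside the exceptional set of
Proposition~\ref{prop:var} with parameter $K'$. By (\ref{e:dilate})
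and Lemma~\ref{lem:gap}, $\Delta_{\vv r\al}(N)\le C'K'G(N)$, where
$C'$ depends only on $B$. Take $K'=K/C'$, enlarging $C'$ if necessary
so that $K'\le(\log X)^4$. This proves (ii) when $K\ge C'$, and for
smaller $K$ the assertion is trivial.

For (iii), split the box $\Omega$ of Proposition~\ref{prop:cover}
into finitely many boxes, each of which is mapped into $B$ by some
rational dilation. For each large $Y$, one of these boxes contains a
set of measure $\gg1$ on which $\mu_\al(Y)\ll X^{-1}\rho^{-2}$. Take
$Y=cN^{1/2}$, and apply (\ref{e:dilate}) and Lemma~\ref{lem:gap} as
before.

\end{document}
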